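\documentclass[11pt]{amsart}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fs{\mathfrak{s}}
\def\fu{\mathfrak{u}}
\def\fz{\mathfrak{z}}
\def\fn{\mathfrak{n}}
\def\fc{\mathfrak{c}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}

\title[An avoidance principle in arbitrary Lie groups]{An avoidance principle for expanding translates of unipotent orbits in arbitrary Lie groups}
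\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sanchez and Seong showed that expanding translates of unipotent orbits avoid the periodic orbits of the subgroups containing a semisimple group $H$, provided that the ambient group is semisimple and $H$ has finite centralizer. We remove both assumptions, allow any expanding unipotent subgroup, and obtain the optimal rate of escape. Under their assumptions we show that the lattice may be replaced by any discrete subgroup, with constants that do not depend on it. The main tools are a quantitative non-divergence theorem for all discrete subgroups of a Lie group and an isolation theorem for periodic orbits modulo the centralizer.
\end{abstract}

\maketitle

\section{Introduction}

An avoidance principle bounds the proportion of a trajectory that can lie near an exceptional set. In homogeneous dynamics the exceptional sets are the cusps and the periodic orbits of subgroups. For unipotent flows the cusps were treated by Margulis \cite{Mar}, Dani \cite{Dani} and Kleinbock--Margulis \cite{KM}, and the periodic orbits by the linearization method of Dani--Margulis \cite{DM93}. For random walks and expanding translates the usual tool is a Margulis function; see Eskin--Margulis--Mozes \cite{EMM}, Benoist--Quint \cite{BQ} and Eskin--Mirzakhani--Mohammadi \cite{EMiMo}.

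Estimates that are polynomial in the volume of the periodic orbits are now a first step in proofs of effective equidistribution \cite{LMW,LMWY,Lin,LMY}. A general estimate of this kind is due to Sanchez--Seong \cite{SS}. It concerns a lattice in a semisimple group and a semisimple subgroup with finite centralizer. The assumption on the centralizer ensures that there are finitely many intermediate subgroups, that periodic orbits are isolated, and that expanding translates return from the cusps. All three properties fail for $\SL_2(\R)$ embedded as a block in $\SL_4(\R)$. We show that the avoidance principle nevertheless holds for every lattice in every connected Lie group.

In what follows $G$ is a connected Lie group of dimension $d$ with a right-invariant Riemannian metric, and $H\subseteq G$ is a non-trivial connected semisimple Lie subgroup without compact factors. We write $Z$ for the identity component of the centralizer $C_G(H)$, and use gothic letters for Lie algebras. Let $\Gamma\subset G$ be a discrete subgroup and $X=G/\Gamma$. We write $\inj(x)\in(0,1]$ for the injectivity radius at $x$, and $X_\eta=\{x:\inj(x)\ge\eta\}$. A \emph{periodic orbit} is an orbit $Y=Sy$ of a closed connected subgroup $H\subseteq S\subsetneq G$ such that the stabilizer of $y$ in $S$ is a lattice. It is a closed submanifold of $X$, and $\vol(Y)$ is its Riemannian volume.

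\begin{defn}[\cite{SS}]
A point $x\in X$ is \emph{$(R,\eps)$-Diophantine} if $\dist(x,Y)\ge\eps$ for every periodic orbit $Y$ with $\vol(Y)\le R$. It is \emph{$(R,\eps,\eta)$-Diophantine} if in addition $x\in X_\eta$.
\end{defn}

Fix $a_t=\exp(t\mathsf a)$ with $\mathsf a\in\fh$ diagonalizable over $\R$, and a connected $\Ad$-unipotent subgroup $U\subseteq H$ normalized by $\{a_t\}$. Let $B_1^U$ be the exponential of the unit ball of $\fu$, and let $m_U$ be the Haar measure giving it mass one. We assume throughout that $U$ is \emph{expanding} in the sense of Shi \cite{Shi}: in every non-trivial irreducible finite dimensional representation of $H$, the eigenvalues of $\mathsf a$ on the $U$-fixed vectors are positive. The basic example is the unstable horospherical subgroup of $H$, when $\mathsf a$ projects non-trivially to each simple factor of $\fh$. Three numbers enter the estimates.
\begin{itemize}
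\item $\lambda$ is the least positive eigenvalue of $\mathsf a$ on the $U$-fixed vectors of $\fg/\fh$. If there is none, that is, if $H$ is normal, put $\lambda=1$.
\item $\ell\ge1$ is an integer with $(\ad v)^{\ell+1}\fg\subseteq\fh$ for all $v\in\fu$. One can always take $\ell=d$.
\item $n\ge 0$ is such that the set $\mathcal S$ of subalgebras containing $\fh$ is covered, in the Grassmannians of $\fg$, by $O(\delta^{-n})$ sets of diameter $\delta$ for each $\delta\le 1$. One can always take $n=d^2/4$, and $n=0$ if $\mathcal S$ is finite.
\end{itemize}

\begin{thm}[Avoidance Principle]\label{main}
Let $D=d^8$, and assume one of the following:
\begin{itemize}
\item[(a)] $\Gamma$ is a lattice;
\item[(b)] $G$ is semisimple and $C_G(H)$ is discrete.
\end{itemize}
Then there is $C>0$ such that for all $x\in X$ and $R,T\ge1$, either
\begin{itemize}
\item[(1)] $x$ is not $(R+1,1/T)$-Diophantine, or
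\item[(2)] for all $t\ge\lambda^{-1}\log T+C\log(2/\inj(x))$,
$$m_U\big(\{u\in B_1^U: a_tux\text{ is not }(R,R^{-D},R^{-D})\text{-Diophantine}\}\big)\le CR^{-1}.$$
\end{itemize}
In case {\rm(b)} the constant $C$ does not depend on $\Gamma$, and $R+1$ may be replaced by $R$.
\end{thm}

The main theorem of \cite{SS} assumes both (a) and (b). It requires $T>T_x$ and $t\ge A\log T$, and its constants $A$ and $C$ depend on $\Gamma$. Theorem \ref{main} gives it with any $A>1/\lambda$. In Section \ref{sec:sharp} we show that $1/\lambda$ cannot be lowered in general, and that in case (a) the statement with $R$ in place of $R+1$ is false.

\begin{remark}
Sanchez and Seong suggest in \cite[Remark 3]{SS} that the horospherical subgroup could be replaced by a smaller group which, together with $\{a_t\}$, generates an epimorphic subgroup. Such groups are expanding when $\{a_t\}$ is algebraic (Lemma \ref{epi}), so Theorem \ref{main} confirms this. We also note that in \cite{SS} the group $U$ is introduced as a horospherical subgroup of $G$, while the proofs use that it lies in $H$. Remark \ref{horoG} covers the horospherical subgroup of $G$.
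\end{remark}

When the centralizer is infinite, it is known that the translates of one periodic orbit by a compact subset of the centralizer repel random walks; see \cite{BQ}, Prohaska--Sert--Shi \cite{PSS} and B\'enard--de Saxc\'e \cite{BdS}. The issue here is to treat all orbits of volume at most $R$ at once. The effective linearization theorem of Lindenstrauss--Margulis--Mohammadi--Shah \cite{LMMS} makes no assumption on centralizers. It also handles orbits that are invariant only under a unipotent group, which we do not consider. However, it needs $\Gamma$ to be arithmetic, and its obstruction comes with a polynomial loss in both the complexity and the distance. In the next theorem, which underlies Theorem \ref{main}, the obstruction is a small translate of the very orbit that is being approached.

A continuous map $\phi:\R^m\to G$ is \emph{polynomial of degree at most $L$} if $\Ad\circ\phi$ is; here $L\ge 1$. In the remaining statements of this section $\Gamma$ is any discrete subgroup, and \emph{the constants do not depend on $\Gamma$}. They depend on $\phi$ only through $m$ and $L$. The space $V_S$, defined in Section \ref{sec:prelim}, is the sum of the non-trivial irreducible $H$-submodules of a complement to $\fs$.

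\begin{thm}[Shadowing]\label{shadow}
Let $\phi:\R^m\to H$ be polynomial of degree at most $L$, and suppose that its action on $\fg/\fh$ has degree at most $\ell$. Let $B\subset\R^m$ be a ball, $x\in X$, $R\ge1$ and $\eps,\theta,\eta\in(0,1]$. Put $Q=R\eta^{-d}$. Then there is a set $E\subseteq B$ with
$$|E|\ll Q^{n\ell}\big(Q\,\eps^{1/\ell}+(\eps/\theta)^{1/\ell}\big)|B|$$
and the following property. If $\xi\in B\setminus E$, $\phi(\xi)x\in X_\eta$, and $\dist(\phi(\xi)x,Y)<\eps$ for a periodic orbit $Y=Sy$ with $\vol(Y)\le R$, then there are $z\in Z$ and $w\in V_S$ with
$$x\in\exp(w)zY,\qquad \dist_G(z,e)\ll\eps,\qquad \sup_{\xi'\in B}\|\Ad(\phi(\xi'))w\|\le\theta.$$
In particular, all of $\phi(B)x$ then lies within distance $\theta$ of $zY$.
\end{thm}

In case (b) we have $n=0$, and for fixed $\eta$ the bound is $R\eps^{1/\ell}+(\eps/\theta)^{1/\ell}$. Among groups with $n=0$, the second term is attained for every $\ell$ and the first for $\ell=1$; see Section \ref{sec:sharp}. We do not claim that the powers of $\eta$, the factor $Q^{n\ell}$ or the value $D=d^8$ are optimal.

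The proof needs a form of isolation that makes sense when periodic orbits move in families. Let $\fn_S$ denote the ideal of $\fs$ generated by $\fh$.

\begin{thm}[Isolation modulo the centralizer]\label{isol}
There is $c>0$ with the following property. For $i=1,2$ let $Y_i=S_iy_i$ be a periodic orbit with $y_i\in X_\eta$, and let
$$0<\delta\le c\,\big(\eta^{-2d}\vol(Y_1)\vol(Y_2)\big)^{-\ell/2}.$$
Suppose that $\dist(\fs_1,\fs_2)\le\delta$ and that $y_1=gy_2$ with $\dist_G(g,e)\le\delta$. Then
\begin{itemize}
\item[(i)] $g=z\exp(s)$ with $z\in Z$, $s\in\fs_2$ and $\dist_G(z,e),\|s\|\ll\delta$;
\item[(ii)] $\fn_{S_1}=\Ad(g)\fn_{S_2}$;
\item[(iii)] if $H$ acts ergodically on $Y_1$, then $Y_1=z'Y_2$ with $z'\in Z$ and $\dist_G(z',e)\ll\delta$.
\end{itemize}
\end{thm}

For finite centralizer, polynomial isolation is due to Einsiedler--Margulis--Venkatesh \cite[Lemma 10.3.1]{EMV} for congruence lattices and to \cite{SS} for all lattices. For $\SL_2(\R)\subset\SL_2(\mathbb C)$ our exponent $\ell/2$ equals $1$, while Mohammadi--Oh \cite{MO} obtain every exponent larger than $1$.

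\begin{cor}[Counting periodic orbits]\label{count}
The $H$-ergodic periodic orbits of volume at most $R\ (\ge1)$ that meet $X_\eta$ fall into $\ll\vol(X)(R\eta^{-d})^{\ell(d+n)}$ classes under translation by $Z$. In case {\rm(b)}, the number of all periodic orbits of volume at most $R$ is $\ll\vol(X)R^{\ell d}$.
\end{cor}

The uniformity in $\Gamma$ comes from the following theorem, which takes the place of a height function.

\begin{thm}[Non-divergence for discrete subgroups]\label{nondiv}
Let $\phi:\R^m\to G$ be polynomial of degree at most $L$, let $B$ be a ball, and suppose that $\phi(B)x$ meets $X_\eta$. Then for every $\eps>0$,
$$|\{\xi\in B:\inj(\phi(\xi)x)<\eps\eta\}|\ll\eps^{1/(d(d+1)L)}|B|.$$
\end{thm}

Buenger--Zheng \cite{BZ} proved non-divergence of unipotent flows for torsion-free or finitely generated discrete subgroups of rank one groups, and for certain discrete subgroups of their products. Like them, we combine Zassenhaus neighborhoods with the method of \cite{KM}. A related uniform estimate, for a particular random walk on a semisimple group, is due to Gelander--Levit--Margulis \cite{GLM}.

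\section{Preliminaries}\label{sec:prelim}

This section sets up coordinates around periodic orbits that are uniform in the orbit.

Implied constants may depend on $G$ and its metric, on $H,\mathsf a,U,\ell,n$, and on the number of variables and the degree of a polynomial map. They depend on $\Gamma$ only in the arguments that concern case (a). We write $g.v$ for the adjoint action and its exterior powers, and $|\cdot|$ for Lebesgue outer measure. The distance between two subspaces of $\fg$ is the norm of the difference of their orthogonal projections. Subspaces at distance less than $1$ have the same dimension.

We have $\dist_G(\exp v,e)\le\|v\|$, and the maps $g\mapsto gx$ are local isometries $G\to X$. Left translation by $g$ is $\|\Ad g\|$-Lipschitz on $G$ and on $X$. The number $\inj(x)$ is the supremum of the $r\le1$ such that $g\mapsto gx$ is injective on the ball of radius $r$ about $e$. In particular, an orbit of a closed subgroup through $x$ has volume $\gg\inj(x)^d$. Put
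$$\Lambda_x=\{v\in\fg:\exp(v)x=x\}.$$
Then $\Lambda_{gx}=g.\Lambda_x$, and since $\exp$ is bi-Lipschitz near $0$,
\begin{equation}\label{inj}
\inj(x)\asymp\min\big\{1,\inf\{\|v\|:0\ne v\in\Lambda_x\}\big\}.
\end{equation}
Hence $\inj(gx)\asymp\inj(x)$ for $g$ in a bounded set.

By Mostow \cite{Mos}, $\fg$ has an auxiliary inner product for which $\ad\fh$ is closed under taking adjoints. The symbol $\perp$ refers to this inner product. For $\fs\in\mathcal S$ the space $\fs^\perp$ is an $H$-submodule, and we have the orthogonal decomposition
$$\fg=V_S\oplus\fz_S\oplus\fs,\qquad V_S=\fs^\perp\cap[\fh,\fg],\qquad \fz_S=\fs^\perp\cap\fz.$$
Note that $V_S\subseteq\fh^\perp\cong\fg/\fh$. Splitting off the centralizer directions in this way follows Benoist--Quint \cite{BQ}. For a subspace $\fc\subseteq\fg$ let
$$\omega(\fc)=\max\{\dist(v,\fc):v\in\fh,\ \|v\|\le1\}.$$
It measures how far $\fc$ is from containing $\fh$.

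\begin{lem}[Local coordinates]\label{chart}
There is $r_0\in(0,1]$ such that, uniformly in $\fs\in\mathcal S$:
\begin{itemize}
\item[(i)] the map $(w,\zeta,s)\mapsto\exp(w)\exp(\zeta)\exp(s)$ is a bi-Lipschitz analytic diffeomorphism from $\{\|w\|,\|\zeta\|,\|s\|\le r_0\}\subset V_S\times\fz_S\times\fs$ onto a set containing a fixed neighborhood of $e$;
\item[(ii)] for such $w$ and $\zeta$ we have $\omega(\exp(w)\exp(\zeta).\fn_S)\asymp\|w\|$.
\end{itemize}
\end{lem}

\begin{proof}
The projections onto the three summands have bounded norms. So, as a function of $w+\zeta+s$, the map in (i) has the identity as its derivative at $0$ and has bounded second derivatives nearby. The inverse function theorem gives (i).

Let $g=\exp(w)\exp(\zeta)$, and let $v\in\fh$ with $\|v\|\le 1$. Then $\dist(v,g.\fn_S)\asymp\dist(g^{-1}.v,\fn_S)$. As $[\zeta,v]=0$,
$$g^{-1}.v=v+[v,w]+O(r_0\|w\|).$$
Here $v\in\fn_S\subseteq\fs$ and $[v,w]\in V_S$. Moreover $\max_v\|[v,w]\|$ is a norm on $[\fh,\fg]$. This gives (ii) when $r_0$ is small.
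\end{proof}

\begin{lem}[Lemma 3.4.1, \cite{EMV}]\label{emv}
If $\fg$ is semisimple and $\fz=0$, then $\mathcal S$ is finite and its members are semisimple.
\end{lem}

\section{Linear Algebra Lemmas}

We collect the estimates that take place in a representation. The first is the Remez inequality of Brudnyi--Ganzburg \cite{BG}. The vector valued form follows from the scalar one by composing with a linear functional.

\begin{lem}[\cite{BG}]\label{remez}
Let $f\neq0$ be a polynomial map of degree at most $k$ from $\R^m$ to a normed space. For every ball $B$ and every $\tau>0$,
$$|\{\xi\in B:\|f(\xi)\|\le\tau\sup\nolimits_B\|f\|\}|\le4m\tau^{1/k}|B|.$$
\end{lem}

The second is an observation of Shah \cite[Section 5]{Shah}; see also \cite{Shi}.

\begin{lem}\label{anchor}
Let $V$ be a finite dimensional representation of $H$ such that all eigenvalues of $\mathsf a$ on the space $V^U$ of $U$-fixed vectors are at least $\mu$. Then
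$$\sup_{u\in B_1^U}\|a_tuv\|\gg_V e^{\mu t}\|v\|\qquad(v\in V,\ t\ge0).$$
\end{lem}

\begin{proof}
Let $\pi:V\to V^U$ be a projection commuting with $\mathsf a$. If $\pi(uv)=0$ for all $u\in B_1^U$, then $\pi$ vanishes on the span of $Uv$. By Engel's theorem this forces $v=0$. So $\sup_{u\in B_1^U}\|\pi(uv)\|$ is a norm on $V$. Finally, $\|a_tuv\|\gg\|a_t\pi(uv)\|\gg e^{\mu t}\|\pi(uv)\|$.
\end{proof}

The third says that a typical large element of $\SL_2$ expands a given vector at the maximal rate, and that few elements contract it at that rate. It is the source of the exponent $\ell/2$ in Theorem \ref{isol}.

\begin{lem}\label{sl2}
Let $\mathsf e,\mathsf f$ be the nilpotent members of an $\mathfrak{sl}_2$-triple in $\fh$, and let $V\subseteq\fg$ be the isotypic component of highest weight $j\ge1$. Let $B$ be the unit ball of $\R^3$, and for $N\ge1$ put
$$h_N(\xi)=\exp(\xi_1\mathsf f)\exp(N\xi_2\mathsf e)\exp(\xi_3\mathsf f).$$
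Then for $0\ne v\in V$ and $\tau>0$:
\begin{itemize}
\item[(i)] $\sup_{\xi\in B}\|h_N(\xi).v\|\asymp N^j\|v\|$;
\item[(ii)] $|\{\xi\in B:\|h_N(\xi)^{-1}.v\|\le\tau\|v\|\}|\ll\tau^{2/j}$.
\end{itemize}
\end{lem}

\begin{proof}
The polynomial $P_v(r)=(\ad\mathsf e)^j(\exp(r\mathsf f).v)$ has degree at most $j$. It is non-zero, because the last non-zero vector $(\ad\mathsf f)^iv$ has weight $-j$. So the norm of $P_v$ is $\asymp\|v\|$. The coefficient of $\xi_2^j$ in $h_N(0,\xi_2,\xi_3).v$ is $N^jP_v(\xi_3)/j!$. This gives the lower bound in (i), and the upper bound follows from $(\ad\mathsf e)^{j+1}V=0$.

If $\xi$ belongs to the set in (ii), then
\begin{equation}\label{contract}
\|\exp(-N\xi_2\mathsf e)\exp(-\xi_1\mathsf f).v\|\ll\tau\|v\|.
\end{equation}
Applying $(\ad\mathsf e)^j$ gives $\|P_v(-\xi_1)\|\ll\tau\|v\|$. By Lemma \ref{remez}, this confines $\xi_1$ to a set of measure $\ll\tau^{1/j}$. For fixed $\xi_1$, the vector in \eqref{contract} is a polynomial in $\xi_2$ of degree at most $j$, with norm $\asymp\|v\|$ at $\xi_2=0$. So $\xi_2$ is also confined to a set of measure $\ll\tau^{1/j}$.
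\end{proof}

The last lemma is needed only to justify the remark after Theorem \ref{main}. It is essentially due to Shah--Weiss \cite[Section 2]{SW}.

\begin{lem}\label{epi}
Let $U'$ be a connected subgroup of the unstable horospherical subgroup of $H$, normalized by $\{a_t\}$. Suppose that $\{a_t\}U'$ is epimorphic in $H$, and that the eigenvalues of $\mathsf a$ on $\fh$ are commensurable. Then $U'$ is expanding.
\end{lem}

\begin{proof}
Let $v$ be a $U'$-fixed eigenvector of $\mathsf a$ with eigenvalue $\mu\le0$ in an irreducible representation. An eigenvector $v_+$ with the largest eigenvalue $\mu_+$ is also $U'$-fixed. Since $\mathsf a$ has trace zero and commensurable eigenvalues, $i\mu+j\mu_+=0$ for some integers $i\ge1$ and $j\ge0$. Then $v^{\otimes i}\otimes v_+^{\otimes j}$ is fixed by $\{a_t\}U'$, and hence by $H$. So $H$ preserves the line $\R v$, and the representation is trivial.
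\end{proof}

\section{Non-divergence for discrete subgroups}

Call a subspace of $\fg$ \emph{nilpotent} if it generates a nilpotent subalgebra. Let $\mathcal N_x^k$ be the set of non-zero vectors $v_1\wedge\dots\wedge v_k$ such that the $v_i$ lie in $\Lambda_x$ and span a nilpotent subspace. This section proves the following, which implies Theorem \ref{nondiv}.

\begin{prop}\label{nondiv2}
Let $\phi:\R^m\to G$ be polynomial of degree at most $L$, let $B$ be a ball, and let $\rho\in(0,1]$. Suppose that $\sup_{\xi\in B}\|\phi(\xi).p\|\ge\rho^k$ for all $k\ge1$ and all $p\in\mathcal N_x^k$. Then for every $\eps>0$,
$$|\{\xi\in B:\inj(\phi(\xi)x)<\eps\rho\}|\ll\eps^{1/(d(d+1)L)}|B|.$$
\end{prop}

The set $\Lambda_x$ is not an additive group, but its short vectors behave as if it were.

\begin{lem}\label{zass}
There are $\rho_0>0$ and an integer $M\ge1$, independent of $\Gamma$ and $x$, such that $\exp$ is injective on the ball of radius $2\rho_0$ and:
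\begin{itemize}
\item[(i)] the vectors of $\Lambda_x$ of norm at most $\rho_0$ span a nilpotent subspace;
\item[(ii)] if $v_1,\dots,v_k\in\Lambda_x$ are linearly independent and span a nilpotent subspace, then $M(\Z v_1+\dots+\Z v_k)\subseteq\Lambda_x$;
\item[(iii)] $\|p\|\gg\inj(x)^k$ for all $p\in\mathcal N_x^k$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $v_i$ be these vectors. The stabilizer of $x$ is discrete. So, if $\rho_0$ is small, the theorem of Zassenhaus and Kazhdan--Margulis \cite[Theorem 8.16]{Rag} puts all $\exp v_i$ in a connected nilpotent Lie subgroup. Let $\fn$ be its Lie algebra, and write $\exp v_i=\exp v_i'$ with $v_i'\in\fn$. For small $\rho_0$ the operator $\ad v_i$ is given by the logarithmic series in $\Ad(\exp v_i)$. It therefore agrees with $\ad v_i'$ on $\fn$, so $z_i=v_i-v_i'$ centralizes $\fn$. Then $z_i$ is fixed by each $\exp v_j$, whence $[v_j,z_i]=0$ and $[z_j,z_i]=0$. Thus $\fn+\sum_i\R z_i$ is a nilpotent subalgebra containing all $v_i$.

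(ii) Consider the free simply connected nilpotent Lie group of class $d$ whose Lie algebra is generated by $e_1,e_2$. The element $\exp(e_1+e_2)$ lies in the rational Malcev completion of the group generated by $\exp e_1$ and $\exp e_2$. So a power $\exp(M_0(e_1+e_2))$ lies in that group; see \cite[Chapter II]{Rag}. Mapping to $G$, we see that $M_0(v+v')\in\Lambda_x$ whenever $v,v'\in\Lambda_x$ span a nilpotent subspace. Since $\Lambda_x$ is closed under integer multiples, $M=M_0^d$ works.

(iii) This follows from (ii), \eqref{inj} and Minkowski's first theorem.
\end{proof}

We use the theorem of Kleinbock--Margulis on partially ordered sets in the following special case. The functions in it are $(4m,1/k)$-good by Lemma \ref{remez}.

\begin{lem}[Theorem 4.1, \cite{KM}]\label{km}
Let $\mathcal P$ be a finite set of non-zero subspaces of $\fg$, ordered by inclusion, and let $B\subset\R^m$ be a ball. For $W\in\mathcal P$ let $\psi_W$ be the norm of a polynomial map of degree at most $k$ on $\R^m$, with $\sup_B\psi_W\ge1$. Let $0<\tau\le1$. Then for every $\xi\in B$ outside a set of measure $\ll_{d,m}\tau^{1/k}|B|$ there is a chain in $\mathcal P$, possibly empty, such that
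\begin{itemize}
\item $\tau\le\psi_W(\xi)\le1$ for every $W$ in the chain;
\item $\psi_W(\xi)\ge1$ for every other $W\in\mathcal P$ that is comparable with all members of the chain.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Proposition \ref{nondiv2}]
Let $\mathcal F$ be the set of non-zero $v\in\Lambda_x$ such that $\|\phi(\xi).v\|\le\rho_0$ for some $\xi\in\overline B$. For each $\xi$, only finitely many $v\in\Lambda_x$ satisfy $\|\phi(\xi).v\|<2\rho_0$. So $\mathcal F$ is finite, by compactness of $\overline B$. Let $\mathcal P$ be the set of non-zero nilpotent subspaces spanned by elements of $\mathcal F$. For $W\in\mathcal P$ choose a basis in $\mathcal F$ whose exterior product $p_W$ is as short as possible.

Let $0<\tau\le1$ and $\sigma=c\tau^d\rho$, where $c\le\min(1,\rho_0)$ is a small constant. Put
$$\psi_W(\xi)=\sigma^{-\dim W}\|\phi(\xi).p_W\|,\qquad \psi_{\{0\}}=1.$$
If $v\in\mathcal F\setminus W$ and $W+\R v$ is nilpotent, the minimality of $p_{W+\R v}$ gives
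\begin{equation}\label{submult}
\psi_{W+\R v}(\xi)\le\sigma^{-1}\|\phi(\xi).v\|\,\psi_W(\xi).
\end{equation}
Lemma \ref{km} applies with $k=dL$. Fix $\xi$ outside its exceptional set, and let $\{0\}=W_0\subset W_1\subset\dots\subset W_r$ be the chain with $\{0\}$ adjoined. Call $v\in\Lambda_x$ \emph{short} if $0<\|\phi(\xi).v\|<\tau\sigma$. Short vectors lie in $\mathcal F$. We show that there are none.

Suppose that $v$ is short, and let $i$ be the largest index with $v\notin W_i$. The space $W=W_i+\R v$ is comparable with every $W_j$. If it were nilpotent, we would have $\psi_W(\xi)\ge\tau$ by Lemma \ref{km} and $\psi_W(\xi)<\tau$ by \eqref{submult}. So $W$ is not nilpotent. As subspaces of $W_r$ are nilpotent, we conclude that $W_r$ contains no short vector, and that $W_r+\R v$ is not nilpotent for any short $v$.

If $r=0$ we are done, since lines are nilpotent. Otherwise let $\Delta$ be the $\Z$-span of the chosen basis of $W_r$. By Lemma \ref{zass}(ii), $\phi(\xi).M\Delta$ is contained in $\Lambda_{\phi(\xi)x}$. This lattice has no non-zero vector of norm less than $\tau\sigma$, and its covolume is at most $(M\sigma)^{\dim W_r}$. By Minkowski's second theorem, it contains $\dim W_r$ independent vectors of norm $\ll\sigma\tau^{-d}\le c$. If $c$ is small, their norms are at most $\rho_0$. Lemma \ref{zass}(i), applied at $\phi(\xi)x$, now shows that $W_r+\R v$ is nilpotent for every short $v$. Hence there are no short vectors.

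By \eqref{inj}, we have $\inj(\phi(\xi)x)\gg\tau^{d+1}\rho$ outside a set of measure $\ll\tau^{1/(dL)}|B|$. Take $\tau$ to be a suitable multiple of $\eps^{1/(d+1)}$. If this exceeds $1$, the assertion is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondiv}]
We have $g.\mathcal N_x^k=\mathcal N_{gx}^k$. Lemma \ref{zass}(iii), applied at a point of $\phi(B)x\cap X_\eta$, shows that the hypothesis of Proposition \ref{nondiv2} holds with $\rho\asymp\eta$.
\end{proof}

\section{Return lemma and Number of Nearby Sheets}

\subsection{Return lemma}
To use Theorem \ref{nondiv} we need one point of the expanding translate whose injectivity radius is not small. This is the only step that requires (a) or (b).

\begin{lem}[Return lemma]\label{return}
Assume {\rm(a)} or {\rm(b)}. There are $\eta_0,C_0>0$ such that, if $T\ge 1$, $x$ is $(1,1/T)$-Diophantine and
$$t\ge\lambda^{-1}\log T+C_0\log(2/\inj(x)),$$
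then $a_tB_1^Ux$ meets $X_{\eta_0}$. In case {\rm(b)} this holds with $T=1$ for every $x$, Diophantine or not, and $\eta_0,C_0$ do not depend on $\Gamma$.
\end{lem}

Decompose $\bigwedge\fg=\mathcal V_0\oplus\mathcal V_1\oplus\mathcal V_2$ under $H$. Here $\mathcal V_0$ is the space of fixed vectors, $\mathcal V_2$ is the sum of the non-trivial isotypic components whose type occurs in $\fg/\fh$, and $\mathcal V_1$ is the sum of the others. Write $p=p^{(0)}+p^{(1)}+p^{(2)}$ accordingly. Since $U$ is expanding, Lemma \ref{anchor} gives $\lambda'\in(0,\lambda]$ with
\begin{equation}\label{three}
\sup_{u\in B_1^U}\|a_tu.p\|\gg\|p^{(0)}\|+e^{\lambda't}\|p^{(1)}\|+e^{\lambda t}\|p^{(2)}\|\qquad(t\ge0).
\end{equation}

\begin{proof}[Proof of Lemma \ref{return} in case {\rm(b)}]
The group $H$ normalizes no non-zero nilpotent subalgebra, because the normalizer would be a member of $\mathcal S$ with a nilpotent ideal, contrary to Lemma \ref{emv}. The decomposable unit vectors that represent non-zero nilpotent subspaces therefore form a compact set disjoint from $\mathcal V_0$. For $p\in\mathcal N_x^k$, \eqref{three} and Lemma \ref{zass}(iii) now give
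$$\sup_{u\in B_1^U}\|a_tu.p\|\gg e^{\lambda't}\|p\|\gg e^{\lambda't}\inj(x)^d.$$
If $C_0$ is large, the supremum is at least $1$. Apply Proposition \ref{nondiv2} to $\phi(\xi)=a_t\exp\xi$, $\xi\in\fu$, with $\rho=1$ and a small constant $\eps=\eta_0$.
\end{proof}

In case (a) a translate can stay in a cusp forever, and we must show that this is caused by a periodic orbit very close to $x$. Let $\bar G$ be the largest semisimple quotient of $G$ with trivial center and no compact factors. The image of $\Gamma$ is a lattice in $\bar G$. A parabolic subgroup of $\bar G$ is \emph{rational} if this image meets its unipotent radical in a lattice. We use the following theorem of Dani--Margulis \cite{DM91}, as extended to all lattices by Shah.

\begin{thm}[Theorem 2.2 and its proof, \cite{Shah}]\label{dms}
Let $\Gamma$ be a lattice. There are finitely many maximal proper rational parabolic subgroups of $\bar G$ (none if $X$ is compact) with the following properties. Let $P_i$ and $N_i$ be the preimages in $G$ of these subgroups and of their unipotent radicals, and let $p_i$ span $\bigwedge^{\dim N_i}\Lie(N_i)$. Then $N_i\Gamma/\Gamma$ is compact. Moreover, given $m,L$ and $\beta>0$, there is a compact set $K\subseteq X$ such that for every polynomial $\phi:\R^m\to G$ of degree at most $L$, every ball $B$ and every $x\in X$, either $\phi(B)x$ meets $K$, or
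$$\sup_{\xi\in B}\|\phi(\xi)g.p_i\|\le\beta\quad\text{for some $i$ and some $g$ with $x=g\Gamma$.}$$
\end{thm}

Let $J_i$ be the identity component of the stabilizer of $p_i$. It has codimension one in $P_i$, and $J_i\cap\Gamma$ is a lattice in $J_i$. This standard fact reduces to the irreducible factors of the image of $\Gamma$ in $\bar G$, where it follows from \cite{BHC} in the arithmetic case and from \cite{GR} in rank one. The group $P_i$ acts on $\Lie(J_i)/\Lie(N_i)$ with determinant $\pm1$, and $G/P_i$ is compact. Hence
\begin{equation}\label{volp}
\vol(gJ_i\Gamma/\Gamma)\asymp\|g.p_i\|\qquad(g\in G),
\end{equation}
and $\mathcal M_i=\{g.p_i/\|g.p_i\|:g\in G\}$ is a compact homogeneous space of $G$.

\begin{proof}[Proof of Lemma \ref{return} in case {\rm(a)}]
Let $\beta\le1$ be a small constant, and let $K$ be given by Theorem \ref{dms} for the maps $\xi\mapsto a_t\exp\xi$. Choose $\eta_0$ with $K\subseteq X_{\eta_0}$. The implied constants below do not depend on $\beta$ or $C_0$.

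Suppose that $a_tB_1^Ux$ misses $K$. Then $x=g\Gamma$, where $p=g.p_i$ satisfies $\sup_u\|a_tu.p\|\le\beta$. By \eqref{three} and \eqref{volp},
\begin{equation}\label{psize}
\inj(x)^d\ll\|p\|\ll\beta,\qquad \|p-p^{(0)}\|\ll e^{-\lambda't},\qquad\|p^{(2)}\|\ll e^{-\lambda t}.
\end{equation}
Taking $C_0$ large makes $p/\|p\|$ as close to $\mathcal V_0$ as we wish. By compactness it is then close to a point of $\mathcal M_i\cap\mathcal V_0$. (If this set is empty, we already have a contradiction.) Thus $p=g'.q$, where $q$ is $H$-fixed and $g'$ is as close to $e$ as we wish. Let $S\supseteq H$ be the identity component of the stabilizer of $q$. Applying Lemma \ref{chart}(i) to $g'$ gives
$$p=\exp(w)\exp(\zeta).q$$
with small $w\in V_S$ and $\zeta\in\fz_S$.

The vector $\exp(-w)g.p_i=\exp(\zeta).q$ is $H$-fixed. So $\exp(-w)gJ_i\Gamma/\Gamma$ is a periodic orbit through $\exp(-w)x$. By \eqref{volp} and \eqref{psize} its volume is $\ll\beta$, and we fix $\beta$ so that it is at most $1$. The Diophantine condition then gives $\|w\|\ge1/T$.

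On the other hand, write $w\cdot q$ for the derived action. Then
$$p=\exp(\zeta).q+w\cdot q+O\big((\|w\|+\|\zeta\|)\|w\|\|q\|\big).$$
The map $v\mapsto v\cdot q$ is $H$-equivariant, so $w\cdot q\in\mathcal V_2$. Its kernel is $\fs$, and its rank is constant as $q/\|q\|$ ranges over the compact set $\mathcal M_i$. Since $w\perp\fs$, it follows that $\|w\cdot q\|\gg\|w\|\|q\|$. Projecting to $\mathcal V_2$ gives $\|p^{(2)}\|\gg\|w\|\|p\|$. By \eqref{psize},
$$\|w\|\ll e^{-\lambda t}\inj(x)^{-d}\le T^{-1}(\inj(x)/2)^{\lambda C_0}\inj(x)^{-d}.$$
For large $C_0$ this contradicts $\|w\|\ge1/T$.
\end{proof}

\subsection{Number of nearby sheets}
Let $\Gamma$ again be any discrete subgroup. For a periodic orbit $Y=Sy$ and $x\in X$, the sheets of $Y$ near $x$ are indexed by
$$I_Y(x)=\{(w,\zeta)\in V_S\times\fz_S:\ \|w\|,\|\zeta\|\le r_0,\ x\in\exp(w)\exp(\zeta)Y\}.$$
If $\dist(x,Y)<\eps$ and $\eps$ is small, Lemma \ref{chart}(i) gives $(w,\zeta)\in I_Y(x)$ with $\|w\|,\|\zeta\|\ll\eps$. For $h\in H$, $\zeta\in\fz_S$ and $w\in V_S$ of any size,
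\begin{equation}\label{equiv}
x\in\exp(w)\exp(\zeta)Y\iff hx\in\exp(h.w)\exp(\zeta)Y.
\end{equation}
The following volume count is as in \cite{EMiMo,MO,SS}.

\begin{lem}[Number of nearby sheets]\label{sheets}
We have $\#I_Y(x)\ll\vol(Y)\inj(x)^{-d}$.
\end{lem}

\begin{proof}
To $(w,\zeta)\in I_Y(x)$ attach the set $\{\exp(s):s\in\fs,\|s\|\le r_0\}\exp(-\zeta)\exp(-w)$. These sets are disjoint by Lemma \ref{chart}(i). They lie in a fixed ball of $G$, each has $(\dim S)$-dimensional volume $\gg1$, and the local isometry $g\mapsto gx$ maps them into $Y$. On that ball, distinct points of a fiber of this map are at distance $\gg\inj(x)$. So each fiber has $\ll\inj(x)^{-d}$ points there, and the lemma follows by comparing volumes.
\end{proof}

\section{Margulis function on average}

The Margulis function of $Y$ is built from negative powers of $\|w\|$ for $(w,\zeta)\in I_Y(x)$. Its integral against an invariant measure is usually bounded by means of a contraction inequality and a height function. We instead prove directly a weak type bound for the power $\|w\|^{-2/\ell}$.

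\begin{prop}\label{weak}
Let $Y$ be a periodic orbit and $\mu$ an $H$-invariant probability measure on $X$. For all $\eps,\eta\in(0,1]$,
$$\mu\big(\{x\in X_\eta:\ 0<\|w\|\le\eps\text{ for some }(w,\zeta)\in I_Y(x)\}\big)\ll\vol(Y)\,\eta^{-d}\eps^{2/\ell}.$$
\end{prop}

\begin{proof}
Since $U$ is expanding, $\fu$ projects non-trivially to every simple factor of $\fh$. So $\fh$ has a basis consisting of $H$-conjugates of elements of $\fu$. Complete each basis element $\mathsf e$ to an $\mathfrak{sl}_2$-triple in $\fh$. The highest weights of these triples on $\fh^\perp$ are at most $\ell$, and no non-zero $w\in V_S$ is annihilated by all of the triples. We may therefore fix one triple and one weight $1\le j\le\ell$, and write $w_j$ for the corresponding isotypic component of $w$. It suffices to bound the measure of
$$A=\{x\in X_\eta:\ \|w\|\le\eps\text{ and }w_j\ne0\text{ for some }(w,\zeta)\in I_Y(x)\}.$$

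Let $h_N$ and $B$ be as in Lemma \ref{sl2}, with $N=c\eps^{-1/\ell}$ for a small constant $c$. We may assume $N\ge1$. Indeed, if $A$ is non-empty then $\vol(Y)\eta^{-d}\gg1$ by Lemma \ref{sheets}, so the bound is trivial for $N<1$.

Let $x\in A$, and let $(w,\zeta)$ be as in the definition of $A$. For $\xi\in B$ we have $\|h_N(\xi).w\|\ll N^\ell\eps=c^\ell$. So if $c$ is small, \eqref{equiv} gives $(h_N(\xi).w,\zeta)\in I_Y(h_N(\xi)x)$. The map $h_N$ is polynomial of degree at most $3d$, and $h_N(0)=e$. By Theorem \ref{nondiv}, Lemma \ref{sl2}(i) and Lemma \ref{remez}, there is a constant $c_1>0$ such that
\begin{equation}\label{typical}
\inj(h_N(\xi)x)\ge c_1\eta\quad\text{and}\quad\|h_N(\xi).w_j\|\ge c_1N^j\|w_j\|
\end{equation}
on at least half of $B$.

For $x'\in X_{c_1\eta}$ let
$$F(\xi,x')=\#\{(w',\zeta')\in I_Y(x'):\ w_j'\ne0,\ \|h_N(\xi)^{-1}.w'_j\|\le c_1^{-1}N^{-j}\|w_j'\|\},$$
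and let $F(\xi,x')=0$ for other $x'$. By \eqref{typical},
$$\int_BF(\xi,h_N(\xi)x)\,d\xi\gg1\qquad(x\in A).$$
By Lemma \ref{sl2}(ii) with $\tau=c_1^{-1}N^{-j}$, and by Lemma \ref{sheets},
$$\int_BF(\xi,x')\,d\xi\ll N^{-2}\vol(Y)\eta^{-d}\qquad(x'\in X).$$
Since $\mu$ is $H$-invariant, we obtain
$$\mu(A)\ll\int_B\int_XF(\xi,h_N(\xi)x)\,d\mu(x)\,d\xi=\int_X\int_BF(\xi,x')\,d\xi\,d\mu(x')\ll\vol(Y)\eta^{-d}\eps^{2/\ell},$$
as required.
\end{proof}

\section{Isolation of closed orbits}

We now deduce Theorem \ref{isol} and Corollary \ref{count}. The idea of testing a neighborhood of one orbit against the invariant measure of another is due to Margulis; see \cite{MO,SS}.

\begin{proof}[Proof of Theorem \ref{isol}]
Since $\vol(Y_i)\gg\eta^d$, we have $\delta\ll c$. In particular $\dim S_1=\dim S_2$ if $c$ is small. For $s$ in the open unit ball of $\fs_1$, let $s'$ be its orthogonal projection to $\fs_2$. Then $\exp(s)g\exp(-s')$ is $O(\delta)$-close to $e$. By Lemma \ref{chart}(i),
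$$\exp(s)g=\exp(w(s))\exp(\zeta(s))\exp(s''(s))\exp(s'),$$
where $w(s)\in V_{S_2}$, $\zeta(s)\in\fz_{S_2}$ and $s''(s)\in\fs_2$ are analytic in $s$ and have norm $O(\delta)$. Thus $(w(s),\zeta(s))\in I_{Y_2}(\exp(s)y_1)$. Note also that $\inj(\exp(s)y_1)\gg\eta$.

Suppose that $w$ is not identically zero. Then $w(s)\ne0$ for almost every $s$, and the corresponding points $\exp(s)y_1$ fill a subset of $Y_1$ of volume $\gg\eta^d$. Proposition \ref{weak}, applied to $Y_2$ and the normalized volume on $Y_1$, gives
$$\frac{\eta^d}{\vol(Y_1)}\ll\vol(Y_2)\,\eta^{-d}\delta^{2/\ell}.$$
This is false if $c$ is small. So $w\equiv0$, and $s=0$ gives (i).

We now have $\exp(s)g\in ZS_2$, so $(\exp(s)g)^{-1}.\fh\subseteq\fn_{S_2}$. Thus $\exp(-s).\fh\subseteq g.\fn_{S_2}$ for all small $s\in\fs_1$. By analyticity, $g.\fn_{S_2}$ contains the span of $S_1.\fh$, which is $\fn_{S_1}$. Exchanging the two orbits gives the opposite inclusion, and (ii) follows.

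If $H$ is ergodic on $Y_1$, choose $s$ so that $H\exp(s)y_1$ is dense in $Y_1$. This orbit lies in the closed $H$-invariant set $\exp(\zeta(s))Y_2$, which therefore contains $Y_1$. Both are closed connected submanifolds of the same dimension, so they are equal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
We may assume that $\vol(X)$ is finite and that $c\le1$. Let $\delta=c(R\eta^{-d})^{-\ell}$. As $\delta\le\eta$, the set $X_\eta$ is covered by $\ll\vol(X)\delta^{-d}$ sets of diameter $\delta$. The set $\mathcal S$ is covered by $\ll\delta^{-n}$ such sets. Suppose that two ergodic orbits of volume at most $R$ meet $X_\eta$ in the same member of the first cover and have Lie algebras in the same member of the second. By Theorem \ref{isol}(iii) they differ by an element of $Z$. This proves the first claim.

In case (b), $\mathcal S$ is finite, $Z$ is trivial, and every periodic orbit meets $X_{\eta_0}$ by Lemma \ref{return}. Take $\eta=\eta_0$. By Theorem \ref{isol}(i), two orbits of the same group, of volume at most $R$, that meet $X_{\eta_0}$ in the same member of the first cover are equal.
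\end{proof}

There may be uncountably many periodic orbits of bounded volume near a point. The ergodic components of such an orbit may also have much larger volume than the orbit itself. For this reason Corollary \ref{count} does not suffice for our purposes, and we count a coarser invariant. Define the \emph{core} of a triple $(Y,w,\zeta)$, where $Y=Sy$, $w\in V_S$ and $\zeta\in\fz_S$, to be the subalgebra
$$\fc(Y,w,\zeta)=\exp(w)\exp(\zeta).\fn_S.$$
Since $H$ normalizes $\fn_S$,
\begin{equation}\label{coreeq}
\fc(Y,h.w,\zeta)=h.\fc(Y,w,\zeta)\qquad(h\in H).
\end{equation}
By Lemma \ref{chart}(ii), the core of a nearby sheet still determines $\|w\|$ up to a bounded factor. Put
$$\mathcal C_{R,\delta}(x)=\{\fc(Y,w,\zeta):\ \vol(Y)\le R,\ (w,\zeta)\in I_Y(x),\ \|w\|,\|\zeta\|\le\delta\}.$$

\begin{prop}[Number of nearby cores]\label{cores}
There is $c_2\in(0,r_0]$ such that, if $R\ge1$, $x\in X_\eta$ and $\delta=c_2(R\eta^{-d})^{-\ell}$, then $\#\mathcal C_{R,\delta}(x)\ll(R\eta^{-d})^{n\ell}$.
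\end{prop}

\begin{proof}
Take two triples $(Y_i,w_i,\zeta_i)$ as in the definition, with $\dist(\fs_1,\fs_2)\le\delta$. Write $g_i=\exp(w_i)\exp(\zeta_i)$ and $x=g_iy_i$ with $y_i\in Y_i$. Then $\inj(y_i)\gg\eta$, $y_1=g_1^{-1}g_2y_2$ and $\dist_G(g_1^{-1}g_2,e)\le4\delta$. If $c_2$ is small, Theorem \ref{isol}(ii) gives $g_1.\fn_{S_1}=g_2.\fn_{S_2}$. So the number of cores is at most the number of sets of diameter $\delta$ needed to cover $\mathcal S$.
\end{proof}

\section{Proof of the Main Theorem}

We first prove Theorem \ref{shadow}. As in the linearization method \cite{DM93}, we compare the time spent very close to an exceptional set with the time spent moderately close to it. We do this for one core at a time.

\begin{proof}[Proof of Theorem \ref{shadow}]
By Theorem \ref{nondiv} there is a constant $c_0\in(0,1]$ with the following property: if $B'$ is a ball and $\phi(B')x$ meets $X_\eta$, then $\phi(\xi)x\in X_{c_0\eta}$ on at least half of $B'$. Let $\delta\asymp Q^{-\ell}$ be given by Proposition \ref{cores} with $c_0\eta$ in place of $\eta$, and put $\vartheta=\min(\theta,\delta)$. We must find $E$ with
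$$|E|\ll Q^{n\ell}(\eps/\vartheta)^{1/\ell}|B|.$$
We may assume that $\eps/\vartheta$ is smaller than any given constant, since otherwise $E=B$ will do.

Suppose that $\xi\in B$, $\phi(\xi)x\in X_\eta$, and $\dist(\phi(\xi)x,Y)<\eps$ with $\vol(Y)\le R$. By Lemma \ref{chart}(i) and \eqref{equiv}, there are $w\in V_S$ and $\zeta\in\fz_S$ with
\begin{equation}\label{witness}
x\in\exp(w)\exp(\zeta)Y,\qquad\|\phi(\xi).w\|\le C_1\eps,\qquad\|\zeta\|\le C_1\eps,
\end{equation}
where $C_1$ is a constant and $C_1\eps<\vartheta$. Call a triple $(Y,w,\zeta)$ with $\vol(Y)\le R$ a \emph{witness} for $\xi$ if it satisfies \eqref{witness} and $\sup_B\|\phi.w\|>\vartheta$. Let $E$ be the set of $\xi\in B$ that have a witness and satisfy $\phi(\xi)x\in X_\eta$. For $\xi\notin E$ the conclusion of the theorem holds with $z=\exp\zeta$. It remains to bound $|E|$.

Write $E=\bigcup_\fc E_\fc$, where $E_\fc$ consists of the $\xi\in E$ having a witness with core $\fc$. Fix $\fc$ and $\xi\in E_\fc$, and choose such a witness $(Y,w,\zeta)$. Let $B_\xi$ be the largest closed ball centered at $\xi$ on which $\|\phi.w\|\le\vartheta$. Its radius is positive and at most the diameter of $B$, so $B_\xi\subseteq3\overline B$. By maximality, $\sup_{B_\xi}\|\phi.w\|=\vartheta$. For every $\xi'\in B_\xi$, \eqref{equiv}, \eqref{coreeq} and Lemma \ref{chart}(ii) give
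\begin{equation}\label{onball}
\phi(\xi').\fc\in\mathcal C_{R,\delta}(\phi(\xi')x)\qquad\text{and}\qquad\omega(\phi(\xi').\fc)\asymp\|\phi(\xi').w\|.
\end{equation}

Now let $\xi'\in E_\fc\cap B_\xi$. Its own witness may involve a different orbit, but it has the same core. Applying Lemma \ref{chart}(ii) to that witness gives $\omega(\phi(\xi').\fc)\ll\eps$. Hence $\|\phi(\xi').w\|\ll\eps$ by \eqref{onball}. The polynomial $\phi.w$ has degree at most $\ell$, so Lemma \ref{remez} gives
$$|E_\fc\cap B_\xi|\ll(\eps/\vartheta)^{1/\ell}|B_\xi|.$$
Let $B_\xi^*=\{\xi'\in B_\xi:\phi(\xi')x\in X_{c_0\eta}\}$. Since $\phi(\xi)x\in X_\eta$, we have $|B_\xi^*|\ge\frac12|B_\xi|$. By Besicovitch's covering theorem, countably many of the balls $B_\xi$ cover $E_\fc$ with bounded multiplicity. Let $F_\fc$ be the union of the corresponding sets $B_\xi^*$. It is a measurable subset of $3\overline B$ of positive measure, and
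$$|E_\fc|\ll(\eps/\vartheta)^{1/\ell}|F_\fc|.$$

By \eqref{onball} and Proposition \ref{cores}, each point lies in $\ll Q^{n\ell}$ of the sets $F_\fc$. So only countably many $\fc$ occur, and $\sum_\fc|F_\fc|\ll Q^{n\ell}|B|$. Summing over $\fc$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be $(R+1,1/T)$-Diophantine, or $(R,1/T)$-Diophantine in case (b). Let $t\ge\lambda^{-1}\log T+C_0\log(2/\inj(x))$. We prove that for all $\eps,\eta\in(0,1]$,
\begin{equation}\label{precise}
m_U\big(\{u\in B_1^U:a_tux\text{ is not }(R,\eps,\eta)\text{-Diophantine}\}\big)\ll\eta^{1/d^3}+(R\eta^{-d})^{n\ell+1}\eps^{1/\ell}.
\end{equation}
Let $B$ be the unit ball of $\fu$ and $\phi(\xi)=a_t\exp\xi$. This map is polynomial of degree at most $d-1$, and its action on $\fg/\fh$ has degree at most $\ell$. The exponential map carries Lebesgue measure on $\fu$ to a multiple of $m_U$.

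\textbf{Step 1: Recurrence.}
By Lemma \ref{return}, $\phi(B)x$ meets $X_{\eta_0}$. Since $d(d+1)(d-1)\le d^3$, Theorem \ref{nondiv} gives
$$m_U(\{u\in B_1^U:\inj(a_tux)<\eta\})\ll\eta^{1/d^3}.$$

\textbf{Step 2: Avoiding the periodic orbits.}
Apply Lemma \ref{anchor} to $\fh^\perp\cap[\fh,\fg]$, which contains every $V_S$. It gives a constant $\theta\in(0,1]$ such that, for $w\in V_S$,
$$\sup\nolimits_B\|\phi.w\|\le\theta\quad\Longrightarrow\quad\|w\|<e^{-\lambda t}\le1/T.$$
Let $E$ be the set given by Theorem \ref{shadow} for this $\theta$. Then $|E|\ll(R\eta^{-d})^{n\ell+1}\eps^{1/\ell}$. We may assume that $R\eps$ is smaller than any given constant, since otherwise \eqref{precise} is trivial.

Suppose that $\xi\notin E$, $\phi(\xi)x\in X_\eta$, and $\dist(\phi(\xi)x,Y)<\eps$ with $\vol(Y)\le R$. Then $\dist(x,zY)<1/T$ for some $z\in Z$ with $\dist_G(z,e)\ll\eps$. The set $zY$ is a periodic orbit of $zSz^{-1}\supseteq H$, and
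$$\vol(zY)\le\|\Ad z\|^{\dim S}\vol(Y)\le(1+O(\eps))R\le R+1.$$
In case (b) we have $z=e$. In both cases this contradicts the assumption on $x$. Together with Step 1, this proves \eqref{precise}.

\textbf{Step 3: Choice of parameters.}
Take $\ell=d$, $n=d^2/4$, $\eta=R^{-d^3}$ and $\eps=R^{-d^8}$. As $d\ge3$, we have $(1+d^4)(1+d^3/4)-d^7\le-1$. So both terms in \eqref{precise} are at most $R^{-1}$, and (2) follows because $\eta\ge R^{-D}$. The only constants that can depend on $\Gamma$ are those of Lemma \ref{return}, and in case (b) they do not.
\end{proof}

\begin{remark}\label{horoG}
In case (b), let $U$ be horospherical in $H$, and let $U'\supseteq U$ be the unstable horospherical subgroup of $a_t$ in $G$. Then (2) holds for $U'$ and every $x$, with $T=1$. Step 1 is unchanged, since $B_1^U\subseteq B_1^{U'}$. For Step 2, put $Q=R\eta^{-d}$, fix one of the finitely many groups $S$, and choose a unit eigenvector $v\in V_S$ of $\mathsf a$ with eigenvalue $\mu>0$. Then $v\in\Lie(U')$. Suppose that two points $\exp(rv)x'$ and $\exp(r'v)x'$ of $X_\eta$ are $\eps$-close to periodic $S$-orbits of volume at most $R$, and that $|r-r'|$ and $\eps$ are at most a small multiple of $Q^{-\ell}$. Theorem \ref{isol}(i) and Lemma \ref{chart}(i) give $|r-r'|\ll\eps$. So such $r$ occupy a proportion $\ll Q^\ell\eps$ of every interval of length at least $1$. Now use $a_t\exp(rv)u=\exp(e^{\mu t}rv)a_tu$, and average over $r\in[0,1]$ and over $u$ in a fixed large ball of $U'$. The exceptional set has measure $\ll Q^\ell\eps$, which suffices for Step 3.
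\end{remark}

\section{Sharpness}\label{sec:sharp}

\subsection{The rate of escape}
Suppose that $\fh$ is a maximal subalgebra and not an ideal, so that $Z$ is trivial, and that $Y=Hy$ is a periodic orbit. An example is the diagonal in $(\SL_2(\R)/\Gamma_0)^2$ for a lattice $\Gamma_0$. Fix a large $R\ge\vol(Y)$. Let $w\in V_H$ be a non-zero $U$-fixed vector with $a_t.w=e^{\lambda t}w$, and put $x=\exp(w)y$. If $w$ is small in terms of $R$, then Theorem \ref{isol}(i) and Lemma \ref{chart}(i) show that $x$ is $(R+1,1/T)$-Diophantine with $T\asymp\|w\|^{-1}$. However,
$$\dist(a_tux,Y)\le e^{\lambda t}\|w\|\ll e^{\lambda t}/T\qquad\text{for all }u\in U.$$
For $t=A\log T+O(1)$ with $A<1/\lambda$, this tends to $0$ with $w$. So the coefficient $1/\lambda$ in Theorem \ref{main} cannot be lowered.

\subsection{The change in volume}
Let $X=\SL_3(\R)/\SL_3(\Z)$, let $H$ be the lower right copy of $\SL_2(\R)$, and let $S$ be the stabilizer of the first basis vector. The periodic orbits
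$$Y_\tau=\operatorname{diag}(\tau,\tau^{-1/2},\tau^{-1/2})S\Gamma/\Gamma$$
have volume proportional to $\tau^3$. Let $R=\vol(Y_\tau)$ be large. Take $\tau'>\tau$ so close to $\tau$ that no point of $Y_{\tau'}$ is $(R,R^{-D})$-Diophantine, and take $x$ with $\overline{Hx}=Y_{\tau'}$. Then the estimate in (2) fails for all $t$.

Yet $x$ is $(R,1/T)$-Diophantine for large $T$. Otherwise there are points $y_i\to x$ on periodic orbits $Y^{(i)}$ of volume at most $R$, and we may assume that their Lie algebras converge. By Theorem \ref{isol}(i), $y_j\in z_{ij}Y^{(i)}$ for large $i,j$, where $z_{ij}\in Z$ tends to $e$. Letting $j\to\infty$ gives $x\in z_iY^{(i)}$ with $z_i\to e$, so $Y_{\tau'}\subseteq z_iY^{(i)}$. The only connected group strictly between $S$ and $G$ is not unimodular, so equality holds. Then $\vol(Y_{\tau'})\le R$, which is false. Thus $R+1$ cannot be replaced by $R$ in case (a).

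\subsection{The exponents in the shadowing and isolation theorems}
Let $H=\SL_2(\R)$, let $u_r$ be the upper triangular unipotent matrix with entry $r$, and let $G=H\ltimes V$, where $V$ is irreducible of highest weight $\ell$. Then $n=0$, $Z$ is trivial, and we may take $V_H=V$.

First let $\Gamma$ be a cocompact lattice in $H$ and $Y=H\Gamma/\Gamma$. Every point of $X$ is uniquely of the form $\exp(w)y$ with $w\in V$ and $y\in Y$. Let $\phi(r)=a_tu_r$ on $[-1,1]$ and $x=\exp(w)y$, where $w$ is a lowest weight vector scaled so that $\sup\|\phi.w\|=2\theta$. Then $\|\phi(r).w\|\to2\theta|r|^\ell$ as $t\to\infty$. So for $\eps\le\theta$, a small constant $\eta$ and large $t$, any set $E$ as in Theorem \ref{shadow} has $|E|\gg(\eps/\theta)^{1/\ell}$.

Next let $\ell=1$ and $\Gamma=\SL_2(\Z)\ltimes\Z^2$, so that $X$ is the space of affine lattices in the plane. The orbit $Y_q=H(\Z^2+(1/q,0))$ has volume $\ll q^2$. It comes within distance $1/(q(q+1))$ of $Y_{q+1}$ inside a fixed compact set. So the exponent $\ell/2$ in Theorem \ref{isol} is attained.

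Finally, in the same space take $x=\Z^2+(0,1/N)$ and $\phi(r)=u_{Nr}$ on $[0,1]$. Then $\phi(r)x=u_{Nr}\Z^2+(r,1/N)$ stays in a fixed compact set. Let $R$ be large, let $\eps\le1/R$, and let $N$ be very large. The point $\phi(r)x$ is $\eps$-close to $Y_q$ whenever $r$ is within $\eps/2$ of a reduced fraction with denominator $q$. The $r$ for which this happens with $\vol(Y_q)\le R$ form a set of measure $\gg R\eps$. On the other hand, if $x\in\exp(w)Y_q$, then $w\in(0,1/N)+q^{-1}\Z^2$, and so $\sup\|\phi.w\|\ge1/2$. For $\theta=1/3$, any set $E$ as in Theorem \ref{shadow} therefore has $|E|\gg R\eps$.

\end{document}
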